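\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sharp Stability of Convex Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stufflebeam proved that a disk with curvature at least $1$, boundary curvature at least $c>0$ and almost maximal boundary length is Gromov-Hausdorff close to a spherical cap. We show that a relative length deficit $\eps$ forces a distance of at most $\arctan(\sin(\pi\eps/2)/c)$. This value is exactly optimal whenever it is at most half the radius of the cap. In all higher dimensions we determine the modulus of stability up to an absolute factor. For $c=0$ we prove that the manifold lies within $C_n\sqrt\eps$ of an Alexandrov lens, and that the exponent is optimal.
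\end{abstract}

\maketitle

\section{Introduction}

Once a sharp geometric inequality is known to be rigid and stable, it remains to ask how far from the model a space with a given deficit can be. This paper answers that question for the boundary volume of a positively curved manifold with convex boundary.

Fix $n\ge2$ and $c\ge0$. Put $R=\cot^{-1}c\in(0,\pi/2]$, and let $\B$ be a closed ball of radius $R$ in the unit sphere $\Sp^n$. For $0<\eps<1$, let $\M_n(c,\eps)$ be the class of smooth compact connected Riemannian $n$-manifolds $M$ with
\[\sec\ge1,\qquad \II_{\partial M}\ge c,\qquad |\partial M|\ge(1-\eps)|\partial\B|.\]
The \emph{modulus of stability} is
\[\omega_n(c,\eps)=\sup\{d_{GH}(M,\B): M\in\M_n(c,\eps)\}.\]
For surfaces, Hang and Wang \cite{HW} extended a theorem of Toponogov by proving that $|\partial M|\le|\partial\B|=2\pi/\sqrt{1+c^2}$, with equality only for $\B$. The main theorem of Stufflebeam \cite{St} says that $\omega_2(c,\eps)\to0$ as $\eps\to0$ when $c>0$. Its proof is by compactness and gives no rate. Our first result computes the modulus.

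\begin{thm}[Sharp Stability of the Spherical Cap]\label{A}
For all $c>0$ and $0<\eps<1$,
\[\omega_2(c,\eps)\le\arctan\frac{\sin(\pi\eps/2)}{c}.\]
Equality holds whenever the right side is at most $R/2$.
\end{thm}

Thus for $\delta<R/2$ the largest deficit that guarantees $d_{GH}(M,\B)\le\delta$ is exactly $\frac2\pi\arcsin(c\tan\delta)$. The extremal shape is the \emph{lens} $\Lambda_\delta$, the intersection of two balls of radius $R$ whose centers are $2\delta$ apart.

To treat other dimensions, let $q_n(\eps)$ be the number for which the band $\{|x_1|\le q_n(\eps)\}$ occupies a fraction $\eps$ of $\Sp^{n-1}$, and set
\[\delta_n=\arctan\big(q_n(\eps)/c\big).\]
We have $q_2(\eps)=\sin(\pi\eps/2)$, and $q_n(\eps)\le\eps$ for $n\ge3$. For $\eps\le1/2$, $q_n(\eps)$ is comparable to $\eps/\sqrt n$.

\begin{thm}[Stability in Higher Dimensions]\label{B}
For all $n\ge3$, $c>0$ and $0<\eps<1$,
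\[\max\Big\{\frac{\delta_n}{6},\frac{\eps\sin R}{22}\Big\}\le\omega_n(c,\eps)\le\delta_n+3\pi\eps\sin R\le\frac{11\,\eps}{c}.\]
\end{thm}

So $\omega_n$ equals $\delta_n+\eps\sin R$ up to a factor independent of $n$, $c$ and $\eps$.

As observed in \cite{St}, the cap is not stable when $c=0$. In that case the lenses $\Lambda_\delta$ are intersections of two hemispheres, called Alexandrov lenses, and all have maximal boundary volume. The whole family is stable, at a slower rate.

\begin{thm}[Stability of the Alexandrov Lenses]\label{C}
Let $n\ge2$, and let $M\in\M_n(0,\eps)$ have inradius $r$. Then
\[d_{GH}(M,\Lambda_{\pi/2-r})\le C_n\sqrt\eps .\]
Some member of $\M_n(0,\eps)$ is at distance at least $\sqrt{2\eps/(n-1)}$ from every Alexandrov lens.
\end{thm}

This gives a quantitative form of Toponogov's theorem: on a closed surface with $K\ge1$, each side of a simple closed geodesic of length $2\pi(1-\eps)$ is $C\sqrt\eps$-close to a lune. M\'aximo and Stufflebeam \cite{MS} treat the case where \emph{all} simple closed geodesics are long.

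In higher dimensions the boundary volume bound is due to Petrunin \cite{Pe} for $c=0$. Grove and Petersen \cite{GP3} proved the bound for $c>0$ and the rigidity statements. The closest earlier stability theorem is that of Deng and Kapovitch \cite{DK}. They prove qualitative versions of all three theorems above, by compactness, in the larger class of Alexandrov spaces of radius at most $R$. We know of no earlier rate in any of these cases. The inradius estimate we use is due to Drach \cite{Dr} for surfaces and to Drach and Tatarko \cite{DT} for convex bodies in space forms; we extend it to manifolds of any dimension. Our results concern smooth manifolds only. We do not determine the best constants in Theorems \ref{B} and \ref{C}, or the exact value of $\omega_2$ beyond the stated range.

\subsection{A Comment on Notation}
We write $m=n-1$ and $\Sigma=\partial M$. The distance in $M$ is $d$, the intrinsic distance in $\Sigma$ is $d_\Sigma$, and $|xy|$ is spherical distance. Points of spheres are treated as unit vectors. Second order differential inequalities hold in the barrier sense. Recall that $d_{GH}$ is half the infimal distortion of a correspondence.

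\section{Preliminaries}
\subsection{Our Setup}

We always assume that $\Sigma$ is strictly convex. When $c=0$ this costs nothing, since we may replace $M$ by a nearby inner parallel domain and pass to the limit. Then $M$ is an Alexandrov space of curvature at least $1$, and minimizing geodesics meet $\Sigma$ only at their endpoints, transversally. The boundary is connected. For $n\ge3$ it has $\sec\ge1/\sin^2R$ by the Gauss equation, and for $n=2$ its length is at most $2\pi\sin R$. In both cases $d_\Sigma\le\pi\sin R$.

For $p\in M$, regard $\Sp^n$ as the unit sphere of $\R\tilde p\oplus T_pM$ and set
\[\log_pz=\cos d(p,z)\,\tilde p+\sin d(p,z)\,\theta,\]
where $\theta$ is the direction of a chosen minimizing geodesic from $p$ to $z$. By Toponogov's theorem, $\log_p$ does not decrease distances.

Let $\rho$ be the distance to $\Sigma$ and put $f=\cos(R-\rho)$. Riccati comparison gives $\rho\le R$ and $f''+f\le0$ along geodesics (see \cite{AB}). Hence, if $\theta$ points from $p$ to a nearest boundary point,
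\begin{equation}\label{support}
f(z)\le N\cdot\log_pz,\qquad\text{where } N=f(p)\,\tilde p-\sin(R-\rho(p))\,\theta .
\end{equation}
For $p\in\Sigma$ this holds with $-\theta$ equal to the inner normal $\nu$.

Let $s$ maximize $\rho$, and put $r=\rho(s)$, $\delta=R-r$ and $d_s=d(s,\cdot)$. By first variation there is a finite set $\Xi$ of directions from $s$ to nearest boundary points whose convex hull contains $0$. Averaging \eqref{support} over $\Xi$ gives
\begin{equation}\label{soul}
\cos R\le f\le\cos\delta\cos d_s .
\end{equation}
In particular $d_s\le R$. For each $\xi\in\Sigma$ choose, measurably, a minimizing geodesic from $s$ to $\xi$. Let $\theta(\xi)$ be its direction at $s$ and $\beta$ its angle with the normal line at $\xi$. Applying \eqref{support} at $\xi$ gives
\begin{equation}\label{angle}
\cos R\cos d_s+\sin R\sin d_s\cos\beta\ge\cos\delta .
\end{equation}
By Bishop's inequality, the map $\theta(\xi)\mapsto\xi$ has Jacobian at most $\sin^md_s/\cos\beta$. So for every Borel function $\psi\ge0$ on $\Sp^m$,
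\begin{equation}\label{bishop}
\int_\Sigma\frac{\cos\beta}{\sin^md_s}\,\psi(\theta(\xi))\le\int_{\Sp^m}\psi .
\end{equation}

For $n=2$ we use the comparison disk of Hang and Wang (\cite[proof of Theorem 4]{HW}, recalled in \cite[Section 2.1]{St}).

\begin{prop}[Hang-Wang]\label{HW}
If $n=2$, there is a $1$-Lipschitz diffeomorphism $P$ from $M$ onto a smooth convex domain $\Omega\subset\Sp^2$ with boundary curvature at least $c$, and $P$ preserves arclength along the boundary.
\end{prop}

\subsection{Two Comparison Lemmas}

In an Alexandrov space, a quasigeodesic defined for all positive times leaves every point in every direction \cite[Appendix A]{Pe}. Along it, as along a geodesic, each function $g=\cos d(y,\cdot)$ satisfies $g''+g\ge0$. For $\xi\in\Sigma$, let $\gamma_\xi$ be a quasigeodesic in $M$ that leaves $\xi$ in the direction $\nu$. For $a\in\partial\B$ and $t\in[0,R]$, let $a_t$ be the point at depth $t$ on the radius through $a$.

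\begin{lem}\label{cone}
Let $c>0$, let $\xi'$ be a nearest boundary point to $z\in M$, and suppose that $d_\Sigma(\xi,\xi')\le d_{\partial\B}(a,b)$. Then
\[d(\gamma_\xi(t),z)\le|a_t\,b_{\rho(z)}|\qquad\text{for }0\le t\le R.\]
In particular $\gamma_{\xi'}(\rho(z))=z$.
\end{lem}

\begin{proof}
Let $g=\cos d(y,\cdot)$. By \eqref{support}, $\sin R\,\partial_\nu g\ge f(y)-g\cos R$ on $\Sigma$. Integrating $g''+g\ge0$ along $\gamma_\xi$ gives
\begin{equation}\label{lin}
\cos d(\gamma_\xi(t),y)\ge\frac{\sin(R-t)}{\sin R}\cos d(\xi,y)+\frac{\sin t}{\sin R}f(y).
\end{equation}
Along a unit speed geodesic of $\Sigma$ we have
\begin{equation}\label{alongS}
g''+g\ge c\,\partial_\nu g\ge0 .
\end{equation}
For $y=\xi$ this yields $g''+g/\sin^2R\ge\cot^2R$. Hence
\[\cos d(\xi,\xi')\ge\cos^2R+\sin^2R\cos\frac{d_\Sigma(\xi,\xi')}{\sin R}\ge a\cdot b.\]
Now apply \eqref{lin} to the normal geodesic from $\xi'$ to $z$ with $y=\xi$, and then to $\gamma_\xi$ with $y=z$. The coefficients are nonnegative, and in $\B$ both steps are equalities. So $\cos d(\gamma_\xi(t),z)\ge a_t\cdot b_{\rho(z)}$.
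\end{proof}

The next lemma uses a two-ball volume comparison in the manner of Grove and Petersen \cite{GP2}. Jiang and Li \cite{JL} recently proved a linear bi-Lipschitz estimate in this setting, with a constant depending on the dimension.

\begin{lem}\label{pinch}
Let $X^m$ be closed and connected, with $\sec\ge1$ and $|X|\ge(1-\eps)|\Sp^m|$. If $m=1$, assume instead of the curvature bound that $|X|\le2\pi$. Fix $p\in X$, put $\iota=\log_p$, and let $E\colon\Sp^m\to X$ be $\exp_p$ in polar coordinates, with any direction chosen at the antipode. Then for $a,b\in\Sp^m$ and $y\in X$,
\[d(Ea,y)\le|a\,\iota y|,\qquad |b\,\iota Eb|\le2\pi\eps,\qquad \big|d(Ea,Eb)-|ab|\big|\le2\pi\eps .\]
\end{lem}

\begin{proof}
The case of a circle is elementary, so let $m\ge2$. The first inequality follows by integrating $g''+g\ge0$ along the geodesic from $p$ to $Ea$, whose length is at most $\pi$.

Two hemispheres with centers $t$ apart cover a fraction $\frac12+\frac t{2\pi}$ of $\Sp^m$. For distinct $x,y\in X$, the map $\log_x$ sends $\{z:d(x,z)\le\min(\pi/2,d(y,z))\}$ into the corresponding set for the points $\tilde x$ and $\log_xy$ of $\Sp^m$. The same holds with $x$ and $y$ exchanged. Therefore
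\[|\bar B(x,\pi/2)\cup\bar B(y,\pi/2)|\le\Big(\frac12+\frac{d(x,y)}{2\pi}\Big)|\Sp^m|,\]
which is also true for $x=y$. Take $x=Ea$ and $y=Eb$. By the first inequality, $\iota$ sends the rest of $X$ into the complement of the hemispheres centered at $a$ and $b$. Adding volumes gives
\[1-\eps\le1+\frac{d(Ea,Eb)-|ab|}{2\pi}.\]
Applied to the points $b$ and $\iota Eb$, which have the same image under $E$, this gives the second inequality. Finally, $d(Ea,Eb)\le|a\,\iota Eb|\le|ab|+2\pi\eps$.
\end{proof}

\subsection{Outline of the Proof}

For $c>0$ we first bound the inradius defect $\delta$ by the deficit. Lemma \ref{cone} bounds distances in $M$ from above. Since every segment in $\B$ extends to a chord, lower bounds are needed only for pairs of boundary points. For surfaces they come from Proposition \ref{HW}, and a suitable parametrization of the boundary makes the estimate exact. In higher dimensions they come from a sharp comparison of chords with arcs. For $c=0$ we find $n-1$ almost antipodal pairs of boundary points and split the cone over $M$ along them.

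\section{Stability of Convex Disks}
\subsection{Controlling the Inradius}

Each face of $\Lambda_\delta$ is a cap $\{x_1\ge c\tan\delta\}$ in a copy of $\partial\B$, rescaled to the unit sphere. Hence $|\partial\Lambda_\delta|$ is strictly decreasing in $\delta$, and $|\partial\Lambda_{\delta_n}|=(1-\eps)|\partial\B|$.

\begin{prop}\label{inradius}
If $c>0$, then $|\Sigma|\le|\partial\Lambda_\delta|$. In particular, $\delta\le\delta_n$ for $M\in\M_n(c,\eps)$.
\end{prop}

\begin{proof}
By \eqref{angle}, $\sin^md_s/\cos\beta\le W(d_s)$, where
\[W(t)=\frac{\sin R\,\sin^nt}{\cos\delta-\cos R\cos t}.\]
In the range $\cos\delta\cos t\ge\cos R$ allowed by \eqref{soul}, we have $(\log W)'\ge(n-1)\cot t$. So $W$ is increasing there.

Let $\tau(\theta)\le\pi/2$ be the angle from $\theta$ to $\Xi$. Applying \eqref{support} at $s$ shows that $d_s(\xi)\le\ell(\tau(\theta(\xi)))$, where the nondecreasing function $\ell(\tau)\in[r,R]$ is defined by
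\[\cos\delta\cos\ell-\sin\delta\cos\tau\sin\ell=\cos R.\]
Now \eqref{bishop} gives $|\Sigma|\le\int_{\Sp^m}W(\ell(\tau))$. For $\Lambda_\delta$, with $\Xi$ an antipodal pair, every step is an equality.

It remains to see that an antipodal pair maximizes this integral; the argument is that of \cite{GP1}. Let $v(t)$ be the volume of a ball of radius $t$ in $\Sp^m$. The Voronoi cells of $\Xi$ are star-shaped, so $|\{\tau\le t\}|/v(t)$ is nonincreasing. It equals $2$ at $t=\pi/2$. Thus $|\{\tau\le t\}|\ge2v(t)$ for $t\le\pi/2$, with equality for an antipodal pair.
\end{proof}

\subsection{Fixing the Gauge on a Surface}\label{surf}

Here $n=2$ and $c>0$. Take $P\colon M\to\Omega$ from Proposition \ref{HW} and use it to identify $\Sigma$ with $\partial\Omega$. In this subsection only, $R-\delta$ is the inradius \emph{of $\Omega$}, and $o$ is the center of its largest inscribed disk. Since $\Omega\in\M_2(c,\eps)$, we have $\delta\le\delta_2$. Center $\B$ at $o$, so that $\Omega\subset\B$ by \eqref{soul}.

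\begin{lem}\label{gauge}
There is a diffeomorphism $\xi\mapsto\hat\xi$ from $\partial\Omega$ to $\partial\B$ that does not decrease arclength and satisfies $|\xi\hat\xi|\le\delta$. Every point of $\B\setminus\Omega$ is within $\delta$ of both $\xi$ and $\hat\xi$ for some $\xi$.
\end{lem}

\begin{proof}
Parametrize $\partial\Omega$ by arclength, with unit tangent $T$ and curvature $\kappa\ge c$. Put
\[a=\cos R\,\xi+\sin R\,\nu,\qquad v=\sin R\,\xi-\cos R\,\nu.\]
Then $\xi=\cos R\,a+\sin R\,v$, and $|ao|\le\delta$ by \eqref{angle}. Let $\hat\xi$ be the image of $\xi$ under the rotation carrying $a$ to $o$ along the segment between them. Then $|\xi\hat\xi|\le\delta$, and
\[\hat\xi=\cos R\,o+\sin R\,\big(v-\mu(a+o)\big),\qquad\text{where }\mu=\frac{v\cdot o}{1+a\cdot o}.\]
Here $\mu\ge0$, because $\sin R\,(v\cdot o)=\xi\cdot o-\cos R\,(a\cdot o)\ge0$. The Frenet equations give $v'=AT$ and $a'=-BT$, where
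\[A=\sin R+\kappa\cos R\ge1/\sin R,\qquad B=\kappa\sin R-\cos R\ge0.\]
Differentiating, we find
\[\hat\xi'=\sin R\,(A+\mu B)\Big(T-\frac{T\cdot o}{1+a\cdot o}(a+o)\Big).\]
The last factor is the rotated vector $T$, so $|\hat\xi'|\ge1$.

Performing the rotations gradually gives a homotopy from $\xi$ to $\hat\xi$ whose tracks have length at most $\delta$. The tracks avoid $\pm o$, as their distance from $o$ lies in $[R-\delta,R+\delta]$. So the immersion $\xi\mapsto\hat\xi$ has degree one and is a diffeomorphism. In the plane $\Sp^2\setminus\{-o\}$, the two curves have different winding numbers about each interior point of $\B\setminus\Omega$. Hence the tracks cover $\B\setminus\Omega$.
\end{proof}

For $z\in M$ choose a nearest boundary point $\xi$, and set $\lambda z=\hat\xi_{\rho(z)}\in\B$. By Proposition \ref{HW} and Lemma \ref{cone},
\begin{equation}\label{sandwich}
|Pz\,Pz'|\le d(z,z')\le|\lambda z\,\lambda z'|.
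\end{equation}
We claim that $|Pz\,\lambda z|\le\delta$. Extend the segment from $Pz$ through $\lambda z$ until it meets $\partial\B$, at a point $\hat\eta=\lambda\eta$. Then \eqref{sandwich} gives
\[|Pz\,\lambda z|+|\lambda z\,\hat\eta|=|Pz\,\hat\eta|\le|Pz\,P\eta|+\delta\le|\lambda z\,\hat\eta|+\delta,\]
which proves the claim.

Relate $x\in\B$ to $z\in M$ when $x$ is within $\delta$ of both $Pz$ and $\lambda z$. By the claim, $Pz$ is related to $z$. By Lemma \ref{gauge}, every point of $\B\setminus\Omega$ is related to a point of $\Sigma$. So this is a correspondence, and by \eqref{sandwich} its distortion is at most $2\delta$. Therefore
\begin{equation}\label{upperA}
d_{GH}(M,\B)\le\delta\le\delta_2 .
\end{equation}

\subsection{Comparing Chords with Arcs}

We return to general $n$, with $\delta=R-r$. An intrinsic segment of length $\sigma$ in $\partial\B$ has a chord of length $h(\sigma)$, where
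\[\sin\frac{h(\sigma)}2=\sin R\,\sin\frac{\sigma}{2\sin R}.\]
For $c>0$ we have $h\le2R$, $0\le h'\le1$ and $1-h'^2=c^2\tan^2(h/2)$.

\begin{prop}\label{chord}
For all $p,q\in\Sigma$ we have $d(p,q)\ge h(d_\Sigma(p,q))-2\delta$.
\end{prop}

\begin{proof}
The case $c=0$, where $h(\sigma)=\sigma$, follows by letting $c\to0$. So let $c>0$. Choose $(p,q)$ to maximize $h(d_\Sigma)-d$, labelled so that $d_s(p)\le d_s(q)$. Write $\ell=d(p,q)$ and $h=h(d_\Sigma(p,q))$. We may assume $h>\ell>0$.

Let $u$ be the direction of a minimizing geodesic from $p$ to $q$, and let $\alpha$ be its angle with $T_p\Sigma$. If $\alpha<\pi/2$, move $p$ along $\Sigma$ in the direction of the tangential part of $u$. This decreases $\ell$ at rate at least $\cos\alpha$, and $h$ at rate at most $h'$. By maximality $\cos\alpha\le h'$, which also holds if $\alpha=\pi/2$. Equivalently,
\[\sin\alpha\ge c\tan(h/2).\]

Put $\tilde s=\log_ps$, $\tilde q=\log_pq$ and $N=\cos R\,\tilde p+\sin R\,\nu$. Since
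\[\tilde s\cdot\tilde q\le\cos d_s(q)\le\cos d_s(p)=\tilde s\cdot\tilde p,\]
we have $\tilde s\cdot V\le0$ for the unit vector $V=-\sin(\ell/2)\,\tilde p+\cos(\ell/2)\,u$, which is a positive multiple of $\tilde q-\tilde p$. By \eqref{support}, $|N\tilde s|\le\delta$. Hence
\[\sin\delta\ge N\cdot V\ge\cos R\Big(\tan\frac h2\cos\frac\ell2-\sin\frac\ell2\Big)=\frac{\cos R}{\cos(h/2)}\sin\frac{h-\ell}2\ge\sin\frac{h-\ell}2.\qedhere\]
\end{proof}

Now let $n\ge3$, $c>0$ and $M\in\M_n(c,\eps)$, and put $e=2\pi\eps\sin R$. After rescaling, Lemma \ref{pinch} gives maps $E\colon\partial\B\to\Sigma$ and $\iota\colon\Sigma\to\partial\B$ with error $e$. By Proposition \ref{chord},
\[d(Ea,Eb)\ge|ab|-2\delta-e\qquad\text{for }a,b\in\partial\B.\]
Define $F\colon\B\to M$ by $F(a_t)=\gamma_{Ea}(t)$, choosing any $a$ at the center. Define $\lambda\colon M\to\B$ by $\lambda z=(\iota\xi)_{\rho(z)}$, where $\xi$ is a nearest boundary point to $z$. Lemmas \ref{cone} and \ref{pinch} give
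\begin{equation}\label{Flam}
d(Fx,z)\le|x\,\lambda z|\qquad\text{for }x\in\B,\ z\in M.
\end{equation}
In particular $F\lambda z=z$, so $F$ is onto. For $b\in\partial\B$, \eqref{Flam} also gives $d(Fx,Eb)\le|xb|+e$, and the term $e$ can be dropped when $x\in\lambda(M)$.

Given $x,x'\in\B$, extend the segment between them to a chord $ab$. The triangle inequality gives
\[d(Fx,Fx')\ge|xx'|-2\delta-3e,\]
with $2e$ in place of $3e$ when $x'\in\lambda(M)$. Taking $x'=\lambda Fx$ shows that $|x\,\lambda Fx|\le2\delta+2e$ for every $x$. Then \eqref{Flam} gives $d(Fx,Fx')\le|xx'|+2\delta+2e$. So $F$ has distortion at most $2\delta+3e$, and Proposition \ref{inradius} yields
\begin{equation}\label{upperB}
d_{GH}(M,\B)\le\delta_n+3\pi\eps\sin R .
\end{equation}

\subsection{Finding Almost Antipodal Points}

In this subsection and the next, $c=0$ and $M\in\M_n(0,\eps)$. Thus $f=\sin\rho$ and $\delta=\pi/2-r$. Put $w=\sqrt\eps$. Constants, including those in $O(\cdot)$, depend only on $n$, and we may assume that $\eps$ is small.

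Let $\phi$ be the restriction of $\cos d_s$ to $\Sigma$. Then $\phi\ge0$, $\max\phi=\sin\delta$, and $S=\nabla^2\phi+\phi\,g_\Sigma\ge0$ by \eqref{alongS}. Following a geodesic in the direction of the gradient shows that
\[G:=\phi^2+|\nabla\phi|^2\le(\max\phi)^2<1.\]

\begin{lem}\label{quad}
We have $\int_\Sigma(m\phi^2-|\nabla\phi|^2)\le2\eps|\Sp^m|$.
\end{lem}

\begin{proof}
Let $I(t)=\int_\Sigma(1-t^2G)^{1/2}(1-t^2\phi^2)^{-n/2}$. Then $I(0)=|\Sigma|$. Since $\sqrt{1-G}=\sin d_s\cos\beta$ almost everywhere, \eqref{bishop} says that $I(1)\le|\Sp^m|$. If $\phi$ is smooth, integration by parts gives
\[I'(t)=\int_\Sigma\frac{t\phi}{(1-t^2G)^{1/2}(1-t^2\phi^2)^{n/2}}\Big(\operatorname{tr}S+\frac{t^2S(\nabla\phi,\nabla\phi)}{1-t^2G}\Big)\ge t\int_\Sigma\phi\operatorname{tr}S.\]
Hence $I(1)-I(0)\ge\frac12\int_\Sigma(m\phi^2-|\nabla\phi|^2)$. In general, Greene-Wu smoothing \cite{GW}, followed by adding small constants, approximates $\phi$ uniformly by smooth positive functions with $S\ge0$. Their gradients converge boundedly almost everywhere, so the last inequality passes to the limit.
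\end{proof}

Let $p\in\Sigma$ be a nearest point to $s$. Let $E\colon\Sp^m\to\Sigma$ be the map of Lemma \ref{pinch} based at $p$, and let $p'$ be the image of the antipode. Identify the equator of $\Sp^m$ with the unit sphere $\Sp^{m-1}$ of $T_p\Sigma$.

\begin{lem}\label{frame}
There is an orthonormal basis $e_1,\dots,e_m$ of $T_p\Sigma$ such that the points $p_i^\pm=E(\pm e_i)$ satisfy $\sin\delta\,\phi(p_i^\pm)=O(\eps)$. In particular $\phi(p_i^\pm)=O(w)$.
\end{lem}

\begin{proof}
Let $t=d_\Sigma(p,\cdot)$. As $\phi$ is maximal at $p$ and $S\ge0$, we have $\phi\ge\chi:=\sin\delta\,(\cos t)_+$. Since $\Delta\phi+m\phi$ is a nonnegative measure,
\[\int_\Sigma(m\phi^2-|\nabla\phi|^2)\ge\int_\Sigma(m\chi\phi-\nabla\chi\cdot\nabla\phi)=\sin\delta\int_{\Sp^{m-1}}\int_0^{\pi/2}(m\phi\cos t+\phi_t\sin t)J\,dt\,d\theta.\]
Here $J(t,\theta)$ is the polar volume density, taken to be zero past the cut locus. Before the cut locus $J_t/J\le(m-1)\cot t$, so the integrand is at least $(\phi J\sin t)_t$. Writing $j(\theta)=J(\pi/2,\theta)\le1$ and using Lemma \ref{quad}, we obtain
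\[\sin\delta\int_{\Sp^{m-1}}j(\theta)\,\phi(E\theta)\,d\theta=O(\eps).\]
Bishop's comparison gives $|\Sigma|\le\frac12(1+\bar j)|\Sp^m|$, where $\bar j$ is the mean of $j$. So $1-\bar j\le2\eps$, and the mean of $\sin\delta\,\phi\circ E$ over the equator is $O(\eps)$. Averaging over orthonormal bases proves the first claim. The second follows because $\phi\le\sin\delta$.
\end{proof}

Let $Y$ be the Euclidean cone over $M$. It has nonnegative curvature and contains $M$ as its unit sphere. The function $\hat f(tz)=tf(z)$ is concave on $Y$, and the vectors $N$ in \eqref{support} are supergradients of $\hat f$. For $q\in M$, the function $u_q(tz)=t\cos d(z,q)$ is convex. Each choice of $\zeta_q=\log_zq$ is a subgradient of $u_q$ at $tz$. It is also the initial velocity of a ray, which lies in the flat sector over the geodesic $zq$ and is parallel to the ray through $q$. We call this a \emph{$q$-ray}. At any point other than the apex,
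\begin{equation}\label{inner}
\zeta_q\cdot\zeta_{q'}\le\cos d(q,q'),\qquad N\cdot\zeta_q\ge f(q).
\end{equation}

\begin{lem}\label{antip}
We have $d(p_i^+,p_i^-)=\pi-O(w)$ for each $i$.
\end{lem}

\begin{proof}
We push a segment into the boundary by a gradient flow, as in Petrunin's proof of the boundary volume bound. The gradient flow of the concave function $-u_s$ is $1$-Lipschitz and preserves $\partial Y$ \cite[Sections 2 and 4]{Pe}. In the interior its velocity is minus a convex combination of vectors $\zeta_s$. So $\hat f$ decreases at rate at least $\sin r$ there, by \eqref{inner}. On $\partial Y$ its speed is at most the Lipschitz constant of $u_s|_{\partial Y}$, which is $\sup\sqrt G\le\sin\delta$.

Let $t_0=\max_\pm\phi(p_i^\pm)$. On the segment of $Y$ joining $p_i^+$ to $p_i^-$, \eqref{soul} and convexity give $\hat f\le u_s\sin r\le t_0\sin r$. By time $t_0$ the flow has therefore carried this segment into $\partial Y$, without lengthening it. Each endpoint has moved at most $t_0\sin\delta=O(\eps)$ along $\partial Y$. Hence
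\[2\sin\frac{d_\Sigma(p_i^+,p_i^-)}2\le2\sin\frac{d(p_i^+,p_i^-)}2+O(\eps).\]
By Lemma \ref{pinch}, the left side is $2-O(\eps^2)$.
\end{proof}

\subsection{Identifying the Lens}

The points $p_i^\pm$ form a strainer in the sense of \cite{BGP}. We need a splitting of $Y$ whose error is linear in $w$. All points of $Y$ used below lie at bounded distance from the apex.

Write $u_i^\pm$ and $\zeta_i^\pm$ for the functions and vectors associated with $p_i^\pm$, and put $y=(u_1^+,\dots,u_m^+)$. By \eqref{inner} and Lemma \ref{antip}, $\zeta_i^++\zeta_i^-=O(w)$. Hence $u_i^++u_i^-$ is $O(w)$-Lipschitz and is $O(w)$ on bounded sets.

If $q$ is one of $s$, $p$, $p'$ or $p_j^\pm$ with $j\ne i$, then $\cos d(q,p_i^\pm)=O(w)$. For $s$ this is Lemma \ref{frame}. For the other points it follows from $d_\Sigma(q,p_i^\pm)\le\pi/2+2\pi\eps$ and Lemma \ref{antip}. Applying \eqref{inner} with both signs gives $\zeta_q\cdot\zeta_i^\pm=O(w)$. In particular, the $\zeta_i^+$ are orthonormal up to $O(w)$.

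Let $Z=\{x\in Y:|x|\le2n,\ |y(x)|\le C_0w\}$, where $C_0=C_0(n)$ is large. For $a\in\R^m$, an \emph{$a$-path} is a path $[0,m]\to Y$ that, on each interval $[i-1,i]$, runs either along a $p_i^+$-ray with velocity $a_i\zeta_i^+$ or along a $p_i^-$-ray with velocity $-a_i\zeta_i^-$. Every point of $Y$ is the start of one $a$-path and the end of another. Along an $a$-path, $\dot y=a_ie_i+O(w)$ on $[i-1,i]$.

\begin{lem}\label{split}
Let $x$ be an $a$-path and $x'$ an $a'$-path, both starting in $Z$, with $|a|,|a'|\le n$. Put $\ell(t)=d_Y(x(t),x'(t))$. Then
\[\ell(m)=\sqrt{\ell(0)^2+|a-a'|^2}+O(w).\]
\end{lem}

\begin{proof}
Put $D=y(x)-y(x')$, so that $|D|=O(\ell)$. Let $v$ be the direction of a segment from $x$ to $x'$. The convexity of $u_i^+$ and $u_i^-$ gives $\ell\,\zeta_i^+\cdot v=-D_i+O(w\ell)$, and similarly at $x'$. By first variation, almost everywhere on $[i-1,i]$, both $\ell\dot\ell$ and $D\cdot\dot D$ equal $(a_i-a_i')D_i+O(w\ell)$. Since $D(0)=O(w)$, integration gives
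\[\ell(t)^2=\ell(0)^2+|D(t)|^2+O(w\ell_*+w^2),\qquad\text{where }\ell_*=\max\ell.\]
Also $D(m)=a-a'+O(w)$ and $|D(t)|\le|a-a'|+O(w)$. With $H^2=\ell(0)^2+|a-a'|^2$, it follows first that $\ell_*\le H+O(w)$. It then follows that $\ell(m)^2=H^2+O(wH+w^2)$.
\end{proof}

Next we identify $Z$. Extend $\log_s$ homogeneously to a map $\lambda\colon Y\to\R^{n+1}$, which does not decrease distances. Let $\Pi$ be the $2$-plane orthogonal to the $m$ vectors $\lambda p_i^+$. For $x\in Z$ we have $\lambda x\cdot\lambda p_i^\pm\le u_i^\pm(x)=O(w)$. So $\lambda x$ is within $O(w)$ of $\Pi$.

Choose a unit vector $s_0\in\Pi$ within $O(w)$ of $\tilde s$. Let $\mathcal S\subset\Pi$ be the sector of angle $2r$ bisected by $s_0$, and let $N_\pm$ be its inner unit normals.

\begin{lem}\label{fiber}
There is a map $\Gamma\colon\{z\in\mathcal S:|z|\le2n\}\to Z$ that fixes the apex, has distortion $O(w)$ and has $O(w)$-dense image.
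\end{lem}

\begin{proof}
For $\theta\in\Xi$, put $N_\theta=\sin r\,\tilde s-\cos r\,\theta$. By \eqref{support}, $N_\theta\cdot\lambda\ge0$ on $Y$. Testing this on $p_i^\pm$ shows that $N_\theta$ is within $O(w)$ of $\Pi$. As it makes angle $\delta$ with $\tilde s$, it is within $O(w)$ of $N_+$ or $N_-$. The convex hull of the $N_\theta$ contains $\sin r\,\tilde s$. So either both alternatives occur, or $N_+-N_-=O(w)$. In either case $N_\pm\cdot\lambda\ge-O(w)$ on $Z$. Also $\tilde s\cdot\lambda\ge0$, so $\lambda(Z)$ lies within $O(w)$ of $\mathcal S$.

The points $p$ and $p'$ lie in $Z$. By Proposition \ref{chord} and Lemma \ref{pinch},
\[|\lambda p\,\lambda p'|\ge d(p,p')\ge\pi-2\pi\eps-2\delta=2r-2\pi\eps.\]
So $\lambda p$ and $\lambda p'$ lie within $O(w)$ of the two ends of the arc $\mathcal S\cap\Sp^n$. Consequently the broken geodesic $psp'$ has length $2r+O(w)$, and it is minimizing up to an error $O(w)$.

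Map the two halves of the arc linearly onto the two legs of $psp'$, and extend homogeneously to define $\Gamma$. Then $\Gamma$ has distortion $O(w)$, and $\lambda\Gamma z=z+O(w)$. Its image lies in $Z$, because the convex functions $u_i^\pm$ are $O(w)$ at $p$, $s$ and $p'$. Its image is $O(w)$-dense, because $\lambda$ does not decrease distances.
\end{proof}

Relate $x\in Y$ to $(z,a)\in\mathcal S\times\R^m$, where $|z|\le2n$ and $|a|\le n$, if some $a$-path ends at $x$ and starts at a point of $Z$ within $C_1w$ of $\Gamma z$. Here $C_1w$ is the density bound of Lemma \ref{fiber}. Every such $(z,a)$ is related to some $x$. Every $x\in M$ is related to some $(z,a)$ with $a=y(x)$, since a $y(x)$-path ending at $x$ starts in $Z$.

By Lemmas \ref{split} and \ref{fiber}, this relation changes distances by $O(w)$. It relates the apex to the origin, so it also changes norms by $O(w)$. The unit sphere of $\mathcal S\times\R^m$ is $\Lambda_\delta$. Normalizing, we obtain a correspondence between $M$ and $\Lambda_\delta$ that changes the chordal distance $2\sin(d/2)$ by $O(w)$. It therefore changes distances up to $\pi/2$ by $O(w)$. Bisecting segments in either space extends this to all distances, and so
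\begin{equation}\label{upperC}
d_{GH}(M,\Lambda_\delta)=O(\sqrt\eps).
\end{equation}

\subsection{Proof of the Main Theorems}

The upper bounds are \eqref{upperA}, \eqref{upperB} and \eqref{upperC}. It remains to give examples.

\smallskip\noindent\emph{Lenses.} Let $c>0$, and let $a,b$ be the centers of the balls defining $\Lambda_\delta$. The function $f_k(x)=((a\cdot x)^{-k}+(b\cdot x)^{-k})^{-1/k}$ is concave and homogeneous of degree one, with Euclidean gradient of norm at most $1$. On $\Sp^n$ it therefore satisfies $\nabla^2f_k\le-f_k\,g$ and $|\nabla f_k|^2\le1-f_k^2$. So for large $k$ the domains $\{f_k\ge\cos R\}$ are smooth and convex with $\II\ge c$, and they converge to $\Lambda_\delta$. Hence $\omega_n\ge d_{GH}(\Lambda_\delta,\B)$ for all $\delta<\delta_n$.

Suppose $\delta\le R/2$, and put $r=R-\delta$. First let $n=2$. The line through $a$ and $b$ cuts the lens into two halves. Each half has as vertices a tip $e_0$ and the two ends $e_\pm$ of the short axis. The distance from a point of a half is maximized on each side of that half at an endpoint, because the farthest point of the circle carrying that side is not interior to the side. Now $|e_+e_-|=2r$, and
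\[\cos|e_0e_\pm|-\cos2r=\frac{\cos r\cos R}{\cos\delta}-\cos2r=\frac{\cos\delta-\cos(2r-\delta)}{2\cos\delta}\ge0.\]
So each half has diameter $2r$.

A correspondence with $\B$ of distortion $D$ then covers $\partial\B$ by two closed sets of diameter at most $2r+D$. One of them contains an antipodal pair, by the Borsuk-Ulam theorem (compare \cite{LMS}). Thus $D\ge2\delta$, and $d_{GH}(\Lambda_\delta,\B)\ge\delta$. This completes the proof of Theorem \ref{A}.

For $n\ge3$, rotational symmetry shows that all of $\Lambda_\delta$ is still within $2r$ of $e_\pm$. Points of $\B$ corresponding to $e_\pm$ are therefore within $2r+D-R$ of the center. They are at least $2r-D$ apart, so $3D\ge2\delta$. Hence $\omega_n\ge\frac13\min\{\delta_n,R/2\}\ge\delta_n/6$.

\smallskip\noindent\emph{Cone singularities.} Let $n\ge3$ and $0<\eps'<\min\{\eps,1/2\}$. Define $k>0$ by $(1+k^2)^{-1/2}=1-\eps'$. For $\eta\ge0$, consider the convex hypersurface
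\[X_\eta=\big\{(y,v,t)\in\Sp^{n+1}\subset\R^{n-1}\times\R^2\times\R:\ t=\sqrt{k^2|v|^2+\eta^2|y|^2}\big\},\]
and let $M_\eta=X_\eta\cap\{y_1\ge\cos R\}$. For $\eta>0$, $X_\eta$ is smooth with $\sec\ge1$. Its inner normal has nonpositive $y_1$-component on $M_\eta$, so $\nabla^2y_1\le-y_1\,g$ there. For small $\eta$ it follows that $M_\eta$ has smooth boundary with $\II\ge c$.

The limit $M_0$ is a ball of radius $R$ about a singular point in the spherical join of $\Sp^{n-2}$ with a circle of length $2\pi(1-\eps')$. Since $|\partial M_0|=(1-\eps')|\partial\B|$, we have $M_\eta\in\M_n(c,\eps)$ for small $\eta>0$.

Take four equally spaced points on the circle $\{y=(\cos R,0,\dots,0)\}\subset\partial M_0$, and put $x=\pi(1-\eps')/4$. Their chordal distances $2\sin(d/2)$ are $2\sin R\sin x$ for neighbors and $2\sin R\sin2x$ for opposite points. The segments joining them lie in $M_0$, and intrinsic metrics of convex hypersurfaces converge. So these values are limits of chordal distances in $M_\eta$.

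In $\R^{n+1}$, the squared diagonals of a quadrilateral sum to at most its squared sides. Hence correspondences between $M_\eta$ and $\B$ have distortion at least $D-o(1)$ as $\eta\to0$, where
\[(1+\sqrt2)D=2\sin R\,(\sin2x-\sqrt2\sin x)\ge\pi\eps'\sin R\,\sin^2\frac\pi8.\]
This gives $\omega_n\ge\eps'\sin R/11$. Letting $\eps'\to\min\{\eps,1/2\}$ completes the proof of Theorem \ref{B}.

\smallskip\noindent\emph{Caps.} Let $c=0$ and $\eta=\sqrt{2\eps/m}$. The ball of radius $\pi/2-\eta$ in $\Sp^n$ belongs to $\M_n(0,\eps)$, since $\cos^m\eta\ge1-\eps$. Its diameter is $\pi-2\eta$, while every Alexandrov lens has diameter $\pi$. So it is at distance at least $\eta$ from each of them. This completes the proof of Theorem \ref{C}. \qed

\end{document}
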